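\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the spin plethystic Murnaghan-Nakayama rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E05; Secondary: 05E10, 15A75}
\keywords{plethysm, Murnaghan-Nakayama rule, Schur $Q$-functions, exterior algebra}

\begin{abstract}
The plethystic Murnaghan-Nakayama rule for Schur $Q$-functions, due to Cao, Jing
and Liu, is proved by a short computation in an exterior algebra. The shapes that
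occur, their signs and the powers of two are read off together from products of
linear forms. The Pfaffian version of the rule is recovered from the same
computation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Schur $Q$-functions $Q_\la$, indexed by strict partitions, were introduced in
\cite{S} to describe the spin characters of the symmetric groups, just as the
Schur functions $s_\la$ describe the ordinary ones. Many identities for $s_\la$
follow quickly from its expression as a ratio of determinants. The counterpart for
$Q_\la$ is Nimmo's ratio of Pfaffians \cite{N}. Starting from it, Okada gave linear
algebraic proofs of the Cauchy identity \cite{O1} and of a Pieri-type rule for
generalized $P$-functions \cite{O2}.

The plethystic Murnaghan-Nakayama rule writes $(p_s\circ h_k)s_\mu$ as a signed sum
of Schur functions. It goes back to D\'esarm\'enien, Leclerc and Thibon \cite{DLT},
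and has since been proved by character theory \cite{EPW}, by abacus combinatorics
\cite{W,T} and by vertex operators \cite{CJL1}. Cao, Jing and Liu
\cite[Cor.~3.20]{CJL2} found its spin analog: for odd $s$ and a strict partition
$\mu$,
\begin{align}\label{e:main}
(p_s\circ q_k)Q_\mu=\sum_\la \sgn(\sigma)\,2^{A(\la/\mu)}\,2^{l(\mu)-l(\la)}Q_\la,
\end{align}
where $q_k=Q_{(k)}$ and $\la/\mu$ runs over the symmetric horizontal $(s,k)$-strips.
These strips, the permutation $\sigma$ and the integer $A(\la/\mu)$ are defined in
Section \ref{s:rule}. The cases $s=1$ and $k=1$ are the Pieri and Murnaghan-Nakayama
rules for $Q$-functions, and the plethysm $p_s\circ Q_\nu$ by itself had been treated
by Mizukawa \cite{M}. The proof in \cite{CJL2}, the only one we know of, uses vertex
operators and Wick's formula to express each coefficient as a Pfaffian. A series of
inductions then determines when this Pfaffian vanishes, its absolute value, and its
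sign.

Our aim is to prove \eqref{e:main} directly from the definition of $Q_\la$, in two
steps. First, multiplication by $\sum_k p_s\circ q_k$ is realized as a rescaling of
the generators of an exterior algebra, and its effect is an explicit product
(Proposition \ref{p:product}). Second, in each resulting product of linear forms we
subtract from every factor the preceding one of the same residue class modulo $s$.
Multiplying out then produces each term of \eqref{e:main} exactly once (Theorem
\ref{t:main}). The only auxiliary fact is Schur's classical Pfaffian evaluation,
whose short proof is included. Neither the Pieri rule, nor orthogonality, nor any
result of \cite{CJL2} is assumed.

Several of the devices are borrowed. Lemmas \ref{l:P} and \ref{l:Schur} together are
Nimmo's formula written with anticommuting variables. Letting a symmetric function
act on an alternant is the idea behind \cite{DLT,T}, and subtracting consecutive rows
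is the usual way to extract interlacing conditions from a determinant. Identity
\eqref{e:two} is a generating function form of the two-row evaluation in
\cite[Lem.~3.3]{CJL2}.

Section 2 fixes the notation. Section 3 sets up the exterior algebra, computes the
plethystic action and proves \eqref{e:main}. Section 4, which is not needed for
\eqref{e:main}, deduces the Pfaffian form of the rule, and the appendix proves
Schur's evaluation. The Hall-Littlewood formula of \cite[\S4]{CJL2} is not considered
here.

\section{Preliminaries on Schur $Q$-functions}
Our notation is that of \cite{Mac}. A partition $\la$ is \emph{strict} if its positive
parts are distinct. Their number is $l(\la)$ and their sum is $|\la|$. An identity of
symmetric functions holds if it holds in $n$ variables for every $n$, so we fix $n$
and work with $x_1,\dots,x_n$.

For a strict partition $\la$ of length $l$, the Schur $P$- and $Q$-functions are
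defined by $Q_\la=2^{l}P_\la$ and
\begin{align}\label{e:def}
P_\la=\sum_{\pi}\pi\Bigg(x_1^{\la_1}\cdots x_l^{\la_l}
\prod_{i=1}^{l}\prod_{j=i+1}^{n}\frac{x_i+x_j}{x_i-x_j}\Bigg),
\end{align}
where $\pi\in\mathfrak S_n$ runs over the permutations with $\pi(l+1)<\dots<\pi(n)$,
and $P_\la=0$ if $l>n$. This is \cite[Ch.~III, (2.2)]{Mac} at $t=-1$.

Throughout, $s$ is an odd positive integer. The functions $q_k$ have generating series
$\prod_i(1+x_iz)/(1-x_iz)$ \cite[Ch.~III, \S8]{Mac}, and plethysm with $p_s$ replaces
each $x_i$ by $x_i^s$. Hence
\begin{align}\label{e:T}
T:=\sum_{k\ge0}p_s\circ q_k=\prod_{i=1}^n g(x_i),\qquad
g(x)=\frac{1+x^s}{1-x^s}=1+2x^s+2x^{2s}+\cdots,
\end{align}
and $p_s\circ q_k$ is the component of $T$ of degree $sk$.

A skew diagram $\alpha/\beta$ is a \emph{horizontal strip} if
$\alpha_1\ge\beta_1\ge\alpha_2\ge\beta_2\ge\cdots$, that is, if no column has two
boxes. Its \emph{$a$-number} $a(\alpha/\beta)$ counts the $i\ge1$ for which column $i$
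is occupied and column $i+1$ is empty. The number of boxes in column $i$ minus the
number in column $i+1$ equals the multiplicity of $i$ in $\alpha$ minus its
multiplicity in $\beta$. So for strict $\alpha$ and $\beta$,
\begin{align}\label{e:a}
a(\alpha/\beta)=\#\{\text{parts of $\alpha$ that are not parts of $\beta$}\}.
\end{align}

\section{The plethystic Murnaghan-Nakayama rule for Schur $Q$-functions}
\subsection{Exterior algebra realization of the Schur $Q$-functions}
Let $R$ be the ring of formal sums $F_0+F_1+\cdots$, where
$F_d\in\mathbb Q(x_1,\dots,x_n)$ is homogeneous of degree $d$. All infinite sums below
are finite in each degree. Let $E$ be the exterior algebra over $R$ with generators
$\xi_1,\dots,\xi_n$. The \emph{linear forms} $\sum_i b_i\xi_i$ $(b_i\in R)$ anticommute
and have square zero, and a product of two of them is central. For linear forms
$\theta,\theta'$ we therefore have
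\begin{align}\label{e:rules}
\exp(\theta\theta')=1+\theta\theta',\qquad
(1+\theta+\theta')(1+\theta\theta')=(1+\theta)(1+\theta').
\end{align}

For $I\subset\{1,\dots,n\}$ let $\xi_I$ be the product of the $\xi_i$, $i\in I$, in
increasing order of $i$. Put
\begin{align*}
D_I=\prod_{\substack{i,j\in I\\ i<j}}\frac{x_i-x_j}{x_i+x_j},\qquad
\Delta=\sum_I D_I\,\xi_I,\qquad
\phi_m=\sum_{i=1}^n x_i^m\xi_i\quad(m\ge0).
\end{align*}
Write $D=D_{\{1,\dots,n\}}$ and $\phi_\la=\phi_{\la_1}\cdots\phi_{\la_{l(\la)}}$. For
$\Theta\in E$, let $\langle\Theta\rangle$ be the coefficient of $\xi_1\cdots\xi_n$ in
$\Theta$, divided by $D$.

\begin{lem}\label{l:P}
For every strict partition $\la$ we have $P_\la=\langle\phi_\la\Delta\rangle$.
\end{lem}
\begin{proof}
Let $l=l(\la)$. Both sides vanish if $l>n$. Otherwise the double product in
\eqref{e:def} is $D_{\{l+1,\dots,n\}}/D$. Since $\pi(D)=\sgn(\pi)D$,
\[
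DP_\la=\sum_\pi\sgn(\pi)\,x_{\pi(1)}^{\la_1}\cdots x_{\pi(l)}^{\la_l}\,
D_{\{\pi(l+1),\dots,\pi(n)\}},
\]
and this is the coefficient of $\xi_1\cdots\xi_n$ in $\phi_\la\Delta$.
\end{proof}

The next lemma is Schur's evaluation $\Pf\big(\frac{x_i-x_j}{x_i+x_j}\big)=D$ for even
$n$ \cite[p.~226]{S}, together with its companion for odd $n$. It is proved in the
appendix.

\begin{lem}[Schur]\label{l:Schur}
$\Delta=(1+\phi_0)\exp(\omega)$, where
$\displaystyle\omega=\sum_{i<j}\frac{x_i-x_j}{x_i+x_j}\,\xi_i\xi_j$.
\end{lem}

\subsection{Computation of $TP_\mu$}
For $m\ge1$ and $1\le r\le s$ define the linear forms
\begin{align*}
v_m&=\sum_i g(x_i)x_i^m\xi_i=\phi_m+2\phi_{m+s}+2\phi_{m+2s}+\cdots,\\
u_r&=\sum_i\frac{2x_i^r}{1-x_i^s}\,\xi_i=2\phi_r+2\phi_{r+s}+2\phi_{r+2s}+\cdots.
\end{align*}
The symbols $\sum'_r$ and $\prod'_r$ run over the odd $r$ with $0<r<s$.

\begin{prop}\label{p:product}
For a strict partition $\mu$ of length $l$,
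\begin{align}\label{e:product}
TP_\mu=\Big\langle v_{\mu_1}\cdots v_{\mu_l}\,(1+u_s)\,
{\prod_r}'(1+u_ru_{s-r})\;\Delta\Big\rangle .
\end{align}
\end{prop}
\begin{proof}
Let $G$ be the $R$-algebra automorphism of $E$ with $G(\xi_i)=g(x_i)\xi_i$. By
\eqref{e:T} it multiplies $\xi_1\cdots\xi_n$ by $T$, so Lemma \ref{l:P} gives
\[
TP_\mu=\langle G(\phi_\mu\Delta)\rangle
=\langle v_{\mu_1}\cdots v_{\mu_l}\,G(\Delta)\rangle .
\]
It remains to find $G(\Delta)$. We have $G(\phi_0)=u_s+\phi_0$. Next,
\[
g(x)g(y)-1=\frac{2(x^s+y^s)}{(1-x^s)(1-y^s)},
\]
and since $s$ is odd,
\[
\frac{x^s+y^s}{x+y}\,(x-y)=x^s-y^s+2{\sum_r}'(x^ry^{s-r}-x^{s-r}y^r).
\]
Together these give
\begin{align}\label{e:two}
\big(g(x)g(y)-1\big)\frac{x-y}{x+y}
=\frac{2x^s}{1-x^s}-\frac{2y^s}{1-y^s}
+{\sum_r}'\frac{4(x^ry^{s-r}-x^{s-r}y^r)}{(1-x^s)(1-y^s)}.
\end{align}
At $(x,y)=(x_i,x_j)$, this is the coefficient of $\xi_i\xi_j$ in the identity
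\[
G(\omega)-\omega=u_s\phi_0+{\sum_r}'u_ru_{s-r}.
\]
By Lemma \ref{l:Schur} and \eqref{e:rules},
\begin{align*}
G(\Delta)&=(1+u_s+\phi_0)(1+u_s\phi_0)\,{\prod_r}'(1+u_ru_{s-r})\,\exp(\omega)\\
&=(1+u_s)\,{\prod_r}'(1+u_ru_{s-r})\;\Delta.\qedhere
\end{align*}
\end{proof}

\subsection{Symmetric horizontal strips and the combinatorial rule}\label{s:rule}
We recall the definitions of \cite{CJL2}. For a strict partition $\la$ and
$1\le r\le s$, let $N_r(\la)=(\la_{r,1}>\la_{r,2}>\cdots)$ consist of the positive
parts of $\la$ congruent to $r$ modulo $s$. Let $n_r(\la)$ be their number, and put
$\la_{r,j}=0$ for $j>n_r(\la)$. Call $J\subset\{1,\dots,s\}$ \emph{symmetric} if
$r\in J\Leftrightarrow s-r\in J$ for $0<r<s$. The elements of $J$ will always be taken
in the order
\begin{align}\label{e:order}
s,\quad 1,\ s-1,\quad 3,\ s-3,\quad\dots,\quad s-2,\ 2.
\end{align}

For strict $\la$ and $\mu$ with $|\la|=|\mu|+sk$, we say that $\la/\mu$ is a
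\emph{symmetric horizontal $(s,k)$-strip} if
\begin{enumerate}
\item[(i)] $N_r(\la)/N_r(\mu)$ is a horizontal strip for every $r$, that is,
$\la_{r,1}\ge\mu_{r,1}\ge\la_{r,2}\ge\mu_{r,2}\ge\cdots$;
\item[(ii)] the set $J(\la/\mu)=\{r: n_r(\la)=n_r(\mu)+1\}$ is symmetric.
\end{enumerate}
Condition (i) forces $\mu\subset\la$ and $n_r(\la)-n_r(\mu)\in\{0,1\}$. Form a
rearrangement $\tilde\la$ of $\la$ as follows. In the sequence
$(\mu_1,\dots,\mu_{l(\mu)})$ replace each $\mu_{r,j}$ by $\la_{r,j}$, and then append
the leftover parts $\la_{r,n_r(\la)}$, $r\in J(\la/\mu)$, in the order \eqref{e:order}.
The permutation $\sigma$ is defined by $\tilde\la_i=\la_{\sigma(i)}$. Finally, the
\emph{normalized $a$-number} is $A(\la/\mu)=\sum_r a(N_r(\la)/N_r(\mu))$. By
\eqref{e:a},
\begin{align}\label{e:A}
A(\la/\mu)=\#\{\text{parts of $\la$ that are not parts of $\mu$}\}.
\end{align}

\begin{rem}
In \cite{CJL2} the multiples of $s$ form class $0$, a zero is appended to $\mu$ when
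$l(\la)+l(\mu)$ is odd, and $\la$ and $\mu$ must then have equally many entries in
class $0$. This is the same definition. Indeed, by (ii) the classes $r<s$ contribute an
even number to $l(\la)-l(\mu)$, so the zero is appended exactly when $s\in J(\la/\mu)$.
That zero is matched with the leftover multiple of $s$, which is why $s$ comes first in
\eqref{e:order}.
\end{rem}

\begin{thm}\label{t:main}
Let $s$ be odd, $k\ge1$, and let $\mu$ be a strict partition. Then
\[
(p_s\circ q_k)Q_\mu=\sum_\la \sgn(\sigma)\,2^{A(\la/\mu)}\,2^{l(\mu)-l(\la)}Q_\la,
\]
summed over the strict $\la$ for which $\la/\mu$ is a symmetric horizontal
$(s,k)$-strip.
\end{thm}
\begin{proof}
Let $l=l(\mu)$. Expanding the factors $1+u_s$ and $1+u_ru_{s-r}$ in \eqref{e:product}
gives
\[
TP_\mu=\sum_{J\text{ symmetric}}\langle\Pi_J\Delta\rangle,\qquad
\Pi_J=v_{\mu_1}\cdots v_{\mu_l}\prod_{r\in J}u_r,
\]
with the last product in the order \eqref{e:order}.

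Fix $J$. The factors of $\Pi_J$ of class $r$ are, from left to right,
$v_{\mu_{r,1}},v_{\mu_{r,2}},\dots$, followed by $u_r$ if $r\in J$. Working from right
to left, subtract from each factor the preceding factor of the same class, if there is
one. This does not change $\Pi_J$, because a product of linear forms with a repeated
factor is zero. For positive integers $b<a$ congruent to $r$,
\begin{align*}
v_b-v_a&=\phi_b+2\phi_{b+s}+\dots+2\phi_{a-s}+\phi_a,\\
u_r-v_a&=2\phi_r+2\phi_{r+s}+\dots+2\phi_{a-s}+\phi_a,
\end{align*}
the latter being just $\phi_a$ when $a=r$. Put $\mu_{r,0}=\infty$, and let $c_m=1$ if
$m$ is a part of $\mu$ and $c_m=2$ otherwise. Then in every case the $j$th factor of
class $r$ is now
\begin{align}\label{e:window}
\sum_{\substack{m>0,\ m\equiv r\ (\mathrm{mod}\ s)\\ \mu_{r,j-1}\ge m\ge\mu_{r,j}}}
c_m\phi_m .
\end{align}

Multiply out, choosing one index $m$ from each factor. A choice with a repeated index
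contributes zero. In any other choice the indices are the parts of a strict partition
$\la$, and the inequalities in \eqref{e:window} show that the $j$th factor of class $r$
supplies $\la_{r,j}$. Thus $\la$ satisfies (i), $J(\la/\mu)=J$, and the indices read
from left to right form $\tilde\la$. Conversely, each strict $\la$ with (i) and
$J(\la/\mu)=J$ comes from exactly one choice, namely $\tilde\la$. By \eqref{e:A} its
contribution is
\[
\Big(\prod_i c_{\la_i}\Big)\phi_{\tilde\la_1}\phi_{\tilde\la_2}\cdots
=2^{A(\la/\mu)}\sgn(\sigma)\,\phi_\la .
\]
Summing over $J$ and using Lemma \ref{l:P}, we obtain
\[
TP_\mu=\sum_{\la\text{ satisfying (i), (ii)}}\sgn(\sigma)\,2^{A(\la/\mu)}P_\la .
\]
Now take the component of degree $|\mu|+sk$ and use $Q_\la=2^{l(\la)}P_\la$.
\end{proof}

\begin{exmp}
Take $s=3$, $k=2$ and $\mu=(4)$. Here $v_4=\phi_4+2\phi_7+2\phi_{10}+\cdots$ and
$u_1-v_4=2\phi_1+\phi_4$. The four products and their terms of degree $10$ are
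\[
\begin{array}{lll}
J&\Pi_J&\text{terms of degree }10\\ \hline
\emptyset&v_4&2\phi_{10}\\
\{3\}&v_4u_3&4\phi_7\phi_3+2\phi_4\phi_6\\
\{1,2\}&v_4(2\phi_1+\phi_4)u_2&8\phi_7\phi_1\phi_2+4\phi_4\phi_1\phi_5\\
\{3,1,2\}&v_4u_3(2\phi_1+\phi_4)u_2&8\phi_4\phi_3\phi_1\phi_2
\end{array}
\]
Sorting the indices and passing from $P$ to $Q$ gives
\[
(p_3\circ q_2)Q_{(4)}=2Q_{(10)}+2Q_{(7,3)}-Q_{(6,4)}-2Q_{(7,2,1)}+Q_{(5,4,1)}
-Q_{(4,3,2,1)}.
\]
\end{exmp}

\section{The Pfaffian form of the rule}
Proposition \ref{p:product} also contains the Pfaffian formula \cite[Cor.~3.5]{CJL2}.
Write $g(x)=\sum_{j\in\mathbb Z}f_jx^j$, and for $m,m'>0$ put
\[
f_{(m,m')}=f_mf_{m'}+2\sum_{j=1}^{m'}(-1)^jf_{m+j}f_{m'-j}.
\]
Given strict partitions $\la=(\la_1,\dots,\la_b)$ and $\mu=(\mu_1,\dots,\mu_a)$, where a
zero is appended to $\mu$ if necessary to make $a+b$ even, let
\[
\tilde M(\la/\mu)=\begin{pmatrix}0&B\\-B^{t}&C\end{pmatrix},\qquad
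B_{ij}=f_{\la_j-\mu_{a+1-i}},\qquad C_{ij}=-C_{ji}=f_{(\la_i,\la_j)}\quad(i<j).
\]
Here $B$ has size $a\times b$ and $C$ is antisymmetric of size $b\times b$. Recall that
the Pfaffian of an antisymmetric matrix $M$ is the coefficient of
$\zeta_1\zeta_2\cdots$ in $\exp(\sum_{i<j}M_{ij}\zeta_i\zeta_j)$, for anticommuting
$\zeta_i$.

\begin{cor}
We have
\[
(p_s\circ q_k)Q_\mu=\sum_\la 2^{l(\mu)-l(\la)}\Pf(\tilde M(\la/\mu))\,Q_\la,
\]
summed over the strict $\la\supset\mu$ with $|\la|=|\mu|+sk$.
\end{cor}
\begin{proof}
The number $f_{(m,m')}$ is the coefficient of $x^my^{m'}$ in
$g(x)g(y)\frac{x-y}{x+y}$, expanded in powers of $y/x$. Hence \eqref{e:two} gives
\[
{\sum_r}'u_ru_{s-r}=\sum_{m>m'>0}f_{(m,m')}\phi_m\phi_{m'} .
\]
Expand the product preceding $\Delta$ in \eqref{e:product}, treating
$\phi_1,\phi_2,\dots$ as free anticommuting symbols. By parity, $\phi_\la$ uses the term
$u_s=\sum_{m>0}f_m\phi_m$ of $1+u_s$ exactly when a zero has been appended to $\mu$. So
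its coefficient is the coefficient of $\phi_\la$ in
$\theta_1\cdots\theta_a\exp(\gamma)$, where
\[
\theta_i=\sum_jf_{\la_j-\mu_i}\phi_{\la_j},\qquad
\gamma=\sum_{i<j}f_{(\la_i,\la_j)}\phi_{\la_i}\phi_{\la_j}.
\]
Adjoin anticommuting symbols $\eta_1,\dots,\eta_a$. As
$\prod_i(\eta_i\theta_i)=\eta_a\cdots\eta_1\theta_1\cdots\theta_a$, this is also the
coefficient of $\eta_a\cdots\eta_1\phi_\la$ in $\exp(\sum_i\eta_i\theta_i+\gamma)$, which
is $\Pf(\tilde M(\la/\mu))$. Now apply Lemma \ref{l:P} and take the component of degree
$|\mu|+sk$. Only $\la\supset\mu$ contribute, by Theorem \ref{t:main} and the linear
independence of the $Q_\la$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{l:Schur}]
We use the standard degree argument. Setting $\xi_i=0$ for $i\notin I$ turns the
coefficient of $\xi_I$ into a top coefficient in $|I|$ variables. So it suffices to
show, for every $n$, that the coefficient $F_n$ of $\xi_1\cdots\xi_n$ in
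\[
(1+\phi_0)\exp(\omega)=(1+\phi_0)\prod_{i<j}\Big(1+\frac{x_i-x_j}{x_i+x_j}\,\xi_i\xi_j\Big)
\]
equals $D$. This element is invariant under simultaneous permutations of the $x_i$ and
the $\xi_i$. Therefore $F_n\prod_{i<j}(x_i+x_j)$ is an antisymmetric polynomial,
homogeneous of degree $\binom n2$. It is thus a constant multiple of
$\prod_{i<j}(x_i-x_j)$, and $F_n=\kappa_nD$ for a constant $\kappa_n$.

Let $\phi_0'$ and $\omega'$ be formed from the indices $2,\dots,n$ only. As
$x_1\to\infty$ we have $\omega\to\xi_1\phi_0'+\omega'$, so by \eqref{e:rules} the element
above tends to
\[
(1+\xi_1+\phi_0')(1+\xi_1\phi_0')\exp(\omega')=(1+\xi_1)(1+\phi_0')\exp(\omega').
\]
Hence $F_n\to F_{n-1}(x_2,\dots,x_n)$, while $D\to D_{\{2,\dots,n\}}$. It follows that
$\kappa_n=\kappa_{n-1}=\dots=\kappa_0=1$.
\end{proof}

\end{document}
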